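# Channel-Coupling Shift of Mixed-Dimensional Resonances in an Optical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a controlled theory of the collision between a free atom and an atom held in a species-selective 1D optical lattice. The resonances are the eigenvalues of an explicit operator, and above threshold all of them, even or odd, reach the unitarity limit. We prove that their positions obey a band-crossing rule in which the dimer moves in a dressed lattice, given in closed form. The relative error is of fourth order in the ratio of the on-site vibrational quantum to the binding energy, while that of the usual rule is of second order. The bound is uniform in lattice depth, band index and quasi-momentum, and holds at finite collision energy. The shift has opposite signs for dimers deep in the wells and far above the barriers.

---

Tight confinement changes the way ultracold atoms collide and creates resonances that have no counterpart in free space [1]. When the trap acts on one partner only, the center of mass no longer separates and a whole series of them appears [2,3]. Lamporesi *et al.* observed such mixed-dimensional resonances (MDRs) with $^{41}$K in a 1D lattice and free $^{87}$Rb [4]. They located them by matching the energy of the atoms to that of a dimer in an excited Bloch band, assuming that the dimer keeps its free-space binding energy and that channel coupling does not shift the crossing. Later theory has dealt with a single harmonic well [5,6]. Most recently, Yu and Tan solved that model numerically at finite collision energy and compared the peaks with the unshifted crossing rule [7]. Lattices acting on both atoms have been studied near the lowest band [8,9] and, numerically, for motion in 1D [10]. To our knowledge, neither the shift nor a bound on it is known for the lattice in which MDRs were observed.

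In this Letter we remove both assumptions of Ref. [4], without a harmonic or tight-binding approximation. The result has a simple picture. Atom $A$ moves in $V(x_A)=V_0\sin^2kx_A$, with $V_0=sE_R$, $E_R=\hbar^2k^2/2m_A$ and on-site quantum $\hbar\omega=2\sqrt s\,E_R$. Atom $B$ is free. We write $M=m_A+m_B$, $\alpha=m_A/M$, $\beta=m_B/M$, and $\mu$ for the reduced mass. The total transverse momentum is set to zero, and the energy $E$ and total quasi-momentum $K$ along $x$ are conserved. The rule of Ref. [4] places the $n$th MDR where the free-space binding energy $E_b=\hbar^2\kappa^2/2\mu$ satisfies

$$E_b=E_n\equiv\epsilon_D(n,K)-E,\qquad n=0,1,2,\dots\tag{1}$$

Here $\epsilon_D$ are the bands of a point particle of mass $M$ in the potential $V$. A real dimer averages the lattice over its size, and is polarized by the force acting on one of its atoms. The form factor and polarizability of a zero-range bound state, familiar from the deuteron [11], then suggest

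$$E_b=\tilde\epsilon(n,K)-E,\tag{2}$$

where $\tilde\epsilon$ are the bands in the potential $V+U$, with $U=ZU_0$ and

$$U_0(X)=\frac{V_0}{2}\Big(1-\frac{\arctan t}{t}\Big)\cos2kX-\frac{V_0^2t^2}{16E_b}\sin^22kX,\qquad t=\sqrt{\frac{\beta E_R}{E_b}}.\tag{3}$$

The factor $Z=[1-\kappa r_0/(1+\kappa^2r_0^2)^2]^{-1}$ accounts for the effective range $r_0$.

This picture needs a proof, since $V_0$ may greatly exceed $E_b$ and the dimer is degenerate with a continuum. Let $E_b^{(n)}$ be the free-space binding energy at the exact position of the $n$th MDR, defined below. Our main result is the following.

*Fix the mass ratio and a number $N>0$. There is a constant $C$, depending on nothing else, such that for all $s\ge1$, all $K$, all $0\le E\le N\hbar\omega$, and all $n$ with $C\hbar\omega\le E_n\le\hbar^2/(16\mu r_0^2)$, Eq. (2) has a solution $\tilde E_n$ in $[E_n/2,2E_n]$. Every such solution obeys*

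$$\big|E_b^{(n)}-\tilde E_n\big|\le C\,\frac{(\hbar\omega)^4}{E_n^3},\qquad\text{while}\qquad\big|E_b^{(n)}-E_n\big|\le C\,\frac{(\hbar\omega)^2}{E_n}.\tag{4}$$

We now turn to the formal theory. As in Refs. [2,3,5,9], we reduce the problem to the contact amplitude; Ref. [12] gives the mathematical construction for a harmonic trap. We set $\hbar=2\mu=1$, so that $1/2m_A=\beta$ and $1/2m_B=\alpha$. The symbols $\lesssim$ and $O(\cdot)$ hide constants that depend only on the mass ratio and $N$. With $\mathbf r=\mathbf r_A-\mathbf r_B=(x,\mathbf r_\perp)$, center of mass $X$ and $P=-i\partial_X$,

$$H_0=-\nabla_{\mathbf r}^2+h+W,\qquad h=\alpha\beta P^2+V(X),\qquad W=V(X+\beta x)-V(X).$$

At each $\mathbf r$, the wavefunction $\psi(\mathbf r)$ is a function of $X$ with quasi-momentum $K$, and $\|\cdot\|$ is its norm over one cell. The interaction is the boundary condition

$$4\pi\psi\xrightarrow[r\to0]{}\Big[\frac1r-\frac1a+\rho(h-E)\Big]\xi(X),\qquad\rho(z)=-\frac{r_0z}{2(1+r_0^2z)},\tag{5}$$

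where $a$ is the scattering length and $r_0^2E\le1/2$. This is the effective-range condition of Refs. [4,13], up to terms of order $r_0^3z^2$. Those terms remove its spurious deep state for $r_0>0$. The free dimer satisfies $1/a=\Theta(\kappa)\equiv\kappa+\rho(\kappa^2)$, and $\Theta'=1/Z$ lies in $[2/3,4/3]$. Thus $E_b$ is defined for every $a>0$.

Using $x_A$ in place of $X$ is a unitary change at each $\mathbf r$. A Fourier transform in $\mathbf r$ then turns $H_0-E$ into $L(p)+q_\perp^2$, where $p$ is the momentum of $B$ along $x$ and

$$L(p)=\alpha p^2+\beta(P-p)^2+V-E .$$

The eigenvalues of $L(p)$ are $g_j(p)=\alpha p^2+\epsilon_A(j,K-p)-E$. Its eigenfunctions are $\Phi_{j,p}=e^{ipX}\varphi_{j,K-p}$, with $\epsilon_A$ and $\varphi$ the bands and Bloch waves of $A$. The threshold is the energy at which $\min_pg_0=0$.

The continuum is controlled by one estimate. With $d(p)=\min_j|g_j(p)|$,

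$$\int dp\,\ln\Big[1+\frac{\omega}{d(p)}\Big]\lesssim\sqrt\omega .\tag{6}$$

To prove it, we use standard properties of Mathieu's equation [14]. All gaps are open for $s>0$. As $s\to\infty$, each fixed band has $\epsilon_A/\omega\to j+\frac12$ and a width exponentially small in $\sqrt s$.

The region $\alpha p^2\ge2(E+\omega)$ has $d\ge\alpha p^2/2$ and contributes $O(\sqrt\omega)$. The remaining interval has length $O(\sqrt\omega)$, and on it only a bounded number of bands can have $|g_j|<\omega$. For these bands, perturbation theory in the quasi-momentum bounds $\epsilon_A'''$ by a power of $s$. Together with the exponentially small width, this gives $\epsilon_A''\to0$. Hence $g_j''\ge\alpha$ for $s$ above some $s_1$, the set $|g_j|<y$ has measure $O(\sqrt y)$, and Eq. (6) follows. For $1\le s\le s_1$, $g_j$ is analytic in $(p,s,K,E)$ and not identically zero in $p$. By Weierstrass preparation it is locally a nonvanishing factor times a monic polynomial in $p$. Its logarithm therefore has a locally bounded integral, and compactness completes the proof.

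Next we compare $G=(H_0-E-i0)^{-1}$ with $G_*=(H_0+\omega)^{-1}$. Since $L+E\ge\alpha p^2$, Hardy's inequality gives $0\le G_*\le4r^2/\alpha$. After the transverse integration, the kernel of $G-G_*$ is an integral over $p$ of functions of $L(p)$, namely

$$K_0\big(\sqrt{g-i0}\;b\big)-K_0\big(\sqrt{g+E+\omega}\;b\big),$$

where $b$ is the transverse distance and $g$ an eigenvalue of $L(p)$. This difference is $O(\ln[1+\omega/|g|])$ uniformly in $b$, because $yK_1(y)\le1$ and $K_0(-iy)-K_0(y)$ is bounded for $y>0$. By Eq. (6), the kernel has norm $O(\sqrt\omega)$ for all $\mathbf r,\mathbf r'$. Therefore

$$\langle f|Gf\rangle=\langle f|G_*f\rangle+O\Big(\sqrt\omega\,\Big[\int\|f(\mathbf r)\|\,d^3r\Big]^2\Big).\tag{7}$$

The wave emitted by a contact source behaves as $4\pi G\,\delta(\mathbf r)\xi\to[1/r-\Gamma+iY]\,\xi$. For $V=0$ and $E=-\omega$ one has $Y=0$, $\Gamma=\Gamma_0=(\alpha\beta P^2+\omega)^{1/2}$ and $L=L_0=(p-\beta P)^2+\Gamma_0^2$. Subtracting this case and integrating over $\mathbf q_\perp$ gives

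$$\Gamma=\Gamma_0+\int\frac{dp}{2\pi}\big[\ln|L(p)|-\ln L_0(p)\big],\qquad Y=\frac12\sum_j\int_{g_j<0}dp\,|\Phi_{j,p}\rangle\langle\Phi_{j,p}|.\tag{8}$$

The first integral converges in norm. This follows from Eq. (6) and from $0\le\ln(L_0+V)-\ln L_0\le\ln[1+V_0/(\alpha p^2+\omega)]$. Thus $\Lambda=\Gamma+\rho(h-E)$ differs from $\Gamma_0$ by a bounded self-adjoint operator, and has eigenvalues $\gamma_0\le\gamma_1\le\dots\to\infty$. By Eq. (5), an incident wave induces the amplitude $\xi=4\pi(\Lambda-iY-1/a)^{-1}\psi_{\rm in}(0)$, and the scattering matrix is

$$\mathcal S=1+2iF(\Lambda-iY-1/a)^{-1}F^\dagger,\qquad F^\dagger F=Y.$$

Here $F$ gives the overlaps with the open channels at contact. The $n$th MDR is the point $1/a=\gamma_n$, and $\Theta\big(\sqrt{E_b^{(n)}}\big)=\gamma_n$ defines $E_b^{(n)}$. At threshold $Y=0$, and this is the lattice version of the resonance condition of Ref. [5].

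Above threshold these are exactly the points at which scattering reaches the unitarity limit. First, $Y$ has no null vector. If $Y\xi=0$, then $\langle\Phi_{0,p}|\xi\rangle$ vanishes on an interval, and by analyticity for all real $p$. Since $\Phi_{0,p+2k}\propto e^{2ikX}\Phi_{0,p}$, every Fourier coefficient of $\Phi_{0,p}^*\,\xi$ vanishes, so $\xi=0$. It follows that $\Lambda-iY-1/a$ is invertible. If $\Lambda\xi=\xi/a$, then $\mathcal SF\xi=-F\xi\ne0$. Conversely, if $\mathcal Sy=-y$, then $(\Lambda-iY-1/a)^{-1}F^\dagger y$ is an eigenvector of $\Lambda$ with eigenvalue $1/a$. Hence $\mathcal S$ has the eigenvalue $-1$ if and only if $1/a$ is one of the $\gamma_n$.

To locate $\gamma_n$ we use a variational identity of Kato's type [15]. Suppose that $\psi$ decays exponentially, that $4\pi\psi\to(1/r-D)\xi$ at contact for some self-adjoint $D$, and that $(H_0-E)\psi=\delta(\mathbf r)\xi+f$. Then $G\delta\xi=\psi-Gf$, whose regular part gives $(\Gamma-iY)\xi=D\xi+4\pi(Gf)(0)$. Since also $G^\dagger\delta\xi=\psi-G^\dagger f$, we obtain

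$$\langle\Gamma\rangle=\langle D\rangle+4\pi\,{\rm Re}\langle\psi|f\rangle-4\pi\,{\rm Re}\langle f|Gf\rangle ,\tag{9}$$

where $\langle\cdot\rangle$ is the average in the normalized state $\xi$.

We now prove Eq. (4). From $V'^2\le\omega^2V/\beta$ and $1-\arctan t/t\le t^2/3$ we have $|U|\lesssim\omega^2(\kappa^2+V)/\kappa^4$. Since $V\le h$, the min–max principle gives $|\tilde\epsilon-\epsilon_D|\lesssim\omega^2/E_n$ for $\kappa^2\in[E_n/2,2E_n]$. By continuity in $\kappa$, a solution $\tilde E_n$ exists, and it satisfies $|\tilde E_n-E_n|\lesssim\omega^2/E_n$. Only the first inequality in Eq. (4) remains.

Choose the unit of length so that $\kappa^2=\tilde E_n=1$. Then $\eta=\omega^2$ is small, $|r_0|\le1/2$, and $E,k^2\lesssim\sqrt\eta$. With $m=(1+V)^{1/2}$, and with suprema taken over $X$,

$$|U|\lesssim\eta m^2,\qquad|V'|\lesssim\sqrt\eta\,m,\qquad|V''|,|V'''|\lesssim\eta,\qquad\sup|V'|\,\sup|V'''|\lesssim\eta^2 .\tag{10}$$

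Define

$$T=h+U-E,\qquad D=\sqrt{\max(T,1)},\qquad Q=D^2-T .$$

The $n$th eigenvalue of $T$ equals 1, and $T\ge-O(\sqrt\eta)$, so $0\le Q\le2$. For any smooth $\zeta$,

$$\|P\zeta\|\lesssim\|D\zeta\|,\qquad\|m^j\zeta\|\lesssim\|D^j\zeta\|\quad(j=1,2,3).\tag{11}$$

The first bound and the case $j=1$ follow from $\alpha\beta P^2+m^2/2\le T+2\le3D^2$. For the others we use

$${\rm Re}\langle m^{2j}\zeta|(T+2)\zeta\rangle=\langle m^j\zeta|(T+2)m^j\zeta\rangle-\alpha\beta\|(m^j)'\zeta\|^2 .$$

As $|m'|\lesssim\sqrt\eta$, this gives $\|m^{j+1}\zeta\|\lesssim\|m^{j-1}(T+2)\zeta\|$, and induction applies. Equation (11) is what makes the estimates independent of the lattice depth.

Let $\xi$ be a normalized finite combination of eigenfunctions of $T$. We take it either *high* (all eigenvalues $\ge1$, so $Q\xi=0$) or *low* (all eigenvalues $\le1$, so $D\xi=\xi$), and put $\sigma=\langle D-1+Q\rangle$. Our trial function is a dimer with its first-order polarization, in the manner of Dalgarno and Lewis [15]:

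$$\psi=u\xi-\beta V'w\xi,\qquad u=\frac{e^{-Dr}}{4\pi r},\qquad w=\frac{xr}{4D}\,u .$$

Since $(-\nabla^2+D^2)u=\delta$ and $(-\nabla^2+D^2)w=xu$, the remainder is $f=f_0+f_1$, with

$$f_0=-(u-\beta V'w)Q\xi,$$

$$f_1=(W-\beta xV'-U)u\xi-\beta[T,V']w\xi-\beta(W-U)V'w\xi .$$

Here $[T,V']=-\alpha\beta(2iV''P+V''')$ and $|W-\beta xV'|\lesssim\eta x^2$. Equations (10) and (11) give, term by term,

$$\|f_1(\mathbf r)\|\lesssim\eta(1+r)^4\|D^2u\xi\|.$$

In the norm $\|f\|_*^2=\int r^2(1+r)^2\|f\|^2d^3r$, we thus have $\|f_1\|_*^2\lesssim\eta^2\langle D\rangle$ and $\|f_0\|_*^2\lesssim\langle Q\rangle$. Equation (7) and the Cauchy–Schwarz inequality yield

$$|\langle f|Gf\rangle|\lesssim\|f\|_*^2,\qquad-{\rm Re}\langle f|Gf\rangle\lesssim\sqrt\omega\,\|f\|_*^2 .\tag{12}$$

To evaluate $\langle\psi|f_1\rangle$, split $W=W_e+W_o$ into parts even and odd in $x$. Since $u$ is even and $w$ is odd, half of the terms integrate to zero. Three kinds of the surviving terms are $O(\eta^2)$:

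- those containing $V'(W_o-\beta xV')$, which is $O(\eta^2|x|^3)$ by the last bound in Eq. (10);
- the commutator term, because ${\rm Re}\langle V'\zeta|[P^2,V']\zeta\rangle=\|V''\zeta\|^2$;
- the term containing $V'^2(W_e-U)$, which is $O(\eta^2(1+r^2)m^4)$.

With $v=u\xi$ and $\bar v=uD^{-1}\xi$, what is left is

$${\rm Re}\langle\psi|f_1\rangle=\int d^3r\Big[\langle v|(W_e-U)v\rangle-\frac{\beta^2x^2r}{4}\,{\rm Re}\langle v|V'^2\bar v\rangle\Big]+O(\eta^2).$$

We replace both $v$ and $\bar v$ by $v_1=e^{-r}\xi_1/4\pi r$, where $\xi_1=D^{-1}\xi$. The multipliers in the integrand are $O(\eta(1+r)^3m^2)$, so the relevant squared norm is $\int(1+r)^3\|Dv\|^2d^3r$. It is $O(\langle D\rangle)$ for each of the three functions. It is $O(\sigma)$ for $v-v_1$ and $\bar v-v_1$, because both $\int(1+r)^3(De^{-Dr}-e^{-r})^2dr$ and $\int(1+r)^3(e^{-Dr}-e^{-r})^2dr$ are $O(D-1)$ for $D\ge1$.

The remaining integral is an average over the dimer density $e^{-2r}/2\pi r^2$. In this density $x^2r$ averages to $1/4$ and $\cos2\beta kx$ to $\arctan t/t$. These two averages produce the two terms of Eq. (3), and therefore

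$$4\pi\,{\rm Re}\langle\psi|f_1\rangle=\frac{1-Z}{2}\langle\xi_1|U_0\xi_1\rangle+O(\mathcal E),\qquad\mathcal E=\eta\sqrt{\sigma\langle D\rangle}+\eta^2\langle D\rangle .\tag{13}$$

For the range term, let $R=(1+r_0^2T)^{-1}$. The resolvent identity gives

$$\rho(h-E)=\rho(T)+\frac{r_0}{2}RUR+\frac{r_0^3}{2}RU\,[1+r_0^2(h-E)]^{-1}UR .$$

The last term averages to $O(\eta^2\langle D\rangle)$, since $|r_0|^3D^4R^2\lesssim D$. In the middle term we replace $R\xi$ by $R_1\xi_1$, where $R_1=(1+r_0^2)^{-1}$. This costs $O(\mathcal E)$, since $|r_0|D^2R^2\lesssim D$ and $|r_0|(DR-R_1)^2\lesssim D-1+Q$. The resulting term $\frac12r_0R_1^2Z\langle\xi_1|U_0\xi_1\rangle$ cancels the leading term of Eq. (13), because $Z(1-r_0R_1^2)=1$. Equation (9) becomes

$$\langle\Lambda\rangle=\langle D+\rho(T)\rangle+4\pi\,{\rm Re}\langle\psi|f_0\rangle-4\pi\,{\rm Re}\langle f|Gf\rangle+O(\mathcal E).$$

For high $\xi$ we have $f_0=0$, $\langle D\rangle=1+\sigma$, and $\Theta(D)\ge\Theta(1)+\frac23(D-1)$. The first bound in Eq. (12) then gives, for small $\eta$,

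$$\langle\Lambda\rangle\ge\Theta(1)+\tfrac23\sigma-O(\mathcal E)\ge\Theta(1)-O(\eta^2).$$

For low $\xi$, parity and $\|V'^2\xi\|\lesssim\eta$ give $4\pi\,{\rm Re}\langle\psi|f_0\rangle=-\sigma/2+O(\eta\sqrt\sigma)$. Moreover $|\rho'|\le1/3$ on the range of $T$, so $\langle\rho(T)\rangle\le\rho(1)+\sigma/3$. The second bound in Eq. (12) then gives

$$\langle\Lambda\rangle\le\Theta(1)-\tfrac16\sigma+O\big(\sqrt\omega\,\sigma+\eta\sqrt\sigma+\eta^2\big)\le\Theta(1)+O(\eta^2).$$

The eigenfunctions $0,\dots,n$ of $T$ span a space of low states. High states are dense, in the form norm of $\Lambda$, in the orthogonal complement of the eigenfunctions $0,\dots,n-1$. The min–max principle gives $\gamma_n=\Theta(1)+O(\eta^2)$, that is, $E_b^{(n)}=1+O(\eta^2)$. Restoring the unit of length proves Eq. (4). No level spacing entered the argument, so nearly degenerate bands and the top of the barrier are included.

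Two limits show what the shift $\Delta_n=E_b^{(n)}-E_n$ looks like; in both we take $r_0=0$. First let $s\to\infty$ at fixed $n$ and $E/\omega$. Near a lattice minimum, $U$ adds the constant $\beta\omega^2/24E_b$ and multiplies the curvature by $1-\beta\omega^2/16E_b^2$. Up to terms that vanish in this limit, Eqs. (2) and (4) give

$$\Delta_n=\frac{\beta(\hbar\omega)^2}{96}\,\frac{E_n-3E}{E_n^2}+O\Big(\frac{(\hbar\omega)^4}{E_n^3}\Big).\tag{14}$$

This is the leading correction to the harmonic rule of Refs. [4,5,7]. It also shows that the order of the second bound in Eq. (4) cannot be improved.

Now fix $s$ and let $n\to\infty$. Any eigenfunction of $\alpha\beta P^2+\mathcal V$ with energy $e$ satisfies, for every smooth periodic $\theta(X)$,

$$4\langle(e-\mathcal V)\theta'\rangle-2\langle\mathcal V'\theta\rangle+\alpha\beta\langle\theta'''\rangle=0 .$$

This follows by testing the third-order equation for its density against $\theta$. Take $\mathcal V=V+\tau U$ with $0\le\tau\le1$, and $\theta=\sin2jkX$. We find $\langle\cos2jkX\rangle=O(1/e)$ for fixed $j\geq1$, and then $\langle\cos2kX\rangle=-V_0/8e+O(e^{-2})$. Integrating the Hellmann–Feynman formula over $\tau$ and using Eq. (4) gives

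$$\Delta_n=-\Big(\frac1{48}+\frac1{32}\Big)\frac{\beta s^2E_R^3}{E_n^2}+O(E_n^{-3})=-\frac{5\beta s^2E_R^3}{96\,E_n^2}+O(E_n^{-3}),\tag{15}$$

with a remainder that now depends on $s$. The shift is thus positive for highly excited dimers deep in the wells and negative far above the barriers. In the latter regime the harmonic model gets both the sign and the power of $E_n$ wrong.

One bound holds with explicit constants and no small parameter. At threshold $G\ge0$, so the last term of Eq. (9) can be dropped. For $r_0=0$, the choice $\psi=e^{-\lambda r}\xi/4\pi r$ and the min–max principle give

$$\gamma_n\le\lambda+\frac{\bar\epsilon(n,K)-E-\lambda^2}{2\lambda},$$

where $\bar\epsilon$ includes only the first term of Eq. (3), evaluated at $E_b=\lambda^2$. Setting $\lambda=\gamma_n$, every threshold resonance with $a>0$ obeys

$$E_b^{(n)}\le\bar\epsilon(n,K)-E\le E_n+\frac{\beta(\hbar\omega)^2}{24\,E_b^{(n)}} .\tag{16}$$

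For the mixture of Ref. [4], $\beta=0.68$, and $s=20$ corresponds to $\hbar\omega=8.9\,E_R$. In the zero-range model, Eq. (16) limits any upward shift to $0.33\,E_R$ for $E_b\ge7E_R$, against a dimer level spacing of about $5E_R$. The odd peaks seen in that experiment were attributed to the quasi-momentum of K in Ref. [4], and to $p$-wave scattering of Rb in Ref. [5]. Both mechanisms are contained in the width $\langle\xi_n|Y|\xi_n\rangle$ in $1/a$, where $\xi_n$ is the $n$th eigenvector of $\Lambda$. We have shown that this width never vanishes above threshold.

Our results have limits. We have not evaluated $C$, and the resonances $n=2$–$4$ of Ref. [4] have $E_n/\hbar\omega$ of only about 1 to 2. For them Eq. (2) is a prediction whose accuracy Eq. (4) does not certify. Resonances with still smaller $E_n$, including $n=0$, are determined by Eq. (8), but not in closed form. We do not treat three-body loss rates or the unassigned peaks of Ref. [4].

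In conclusion, we have reduced 2D–3D scattering in a species-selective lattice to an explicit operator, whose eigenvalues give all the two-body resonances. The band-crossing rule is the leading approximation to these eigenvalues. The shift it omits is captured by the dressed lattice of Eq. (3), which improves the accuracy by two orders in $\hbar\omega/E_b$ at every depth $s\ge1$.

Since Eq. (2) requires only a one-body band calculation, it could serve to extract free-space binding energies from high-order MDRs, or to calibrate a lattice from them. The sign change between Eqs. (14) and (15) would be a direct signature of the size and polarizability of the dimer.

---

[1] M. Olshanii, Phys. Rev. Lett. **81**, 938 (1998); D. S. Petrov and G. V. Shlyapnikov, Phys. Rev. A **64**, 012706 (2001).

[2] P. Massignan and Y. Castin, Phys. Rev. A **74**, 013616 (2006); V. Peano, M. Thorwart, C. Mora, and R. Egger, New J. Phys. **7**, 192 (2005).

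[3] Y. Nishida and S. Tan, Phys. Rev. Lett. **101**, 170401 (2008).

[4] G. Lamporesi, J. Catani, G. Barontini, Y. Nishida, M. Inguscio, and F. Minardi, Phys. Rev. Lett. **104**, 153202 (2010).

[5] Y. Nishida and S. Tan, Phys. Rev. A **82**, 062713 (2010).

[6] X. Cui, arXiv:1010.0044.

[7] C. Yu and S. Tan, arXiv:2612.01370.

[8] P. O. Fedichev, M. J. Bijlsma, and P. Zoller, Phys. Rev. Lett. **92**, 080401 (2004).

[9] G. Orso, L. P. Pitaevskii, S. Stringari, and M. Wouters, Phys. Rev. Lett. **95**, 060402 (2005); M. Wouters and G. Orso, Phys. Rev. A **73**, 012707 (2006).

[10] J. von Stecher, V. Gurarie, L. Radzihovsky, and A. M. Rey, Phys. Rev. Lett. **106**, 235301 (2011).

[11] J. L. Friar and S. Fallieros, Phys. Rev. C **29**, 232 (1984).

[12] M. Correggi, G. Dell'Antonio, and D. Finco, arXiv:0708.0371.

[13] D. S. Petrov, Phys. Rev. Lett. **93**, 143201 (2004).

[14] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, New York, 1966); *NIST Digital Library of Mathematical Functions*, Secs. 28.5 and 28.8.

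[15] T. Kato, Phys. Rev. **80**, 475 (1950); A. Dalgarno and J. T. Lewis, Proc. R. Soc. A **233**, 70 (1955).
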